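\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Cosines, residues, and a short proof of optimal estimation of the unseen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of the support size of a distribution whose positive masses are all at least $\frac1k$. Wu and Yang determined the minimax risk of this problem and showed that an additive error of $\epsilon k$ requires a sample size of order $\frac{k}{\log k}\log^2\frac1\epsilon$. We give a short, self-contained proof of both results that uses neither polynomial approximation nor duality. The estimator is read off from the Taylor series of $e^x\cos(a\sqrt{x-t})$ and is analyzed by one application of Cauchy's estimate. The priors for the lower bound are read off from the residues of an explicit function and are analyzed by one contour integral. The two bounds meet, so the proof also identifies the leading constant, previously located within a factor of six: the sample complexity is $(\frac14+o(1))\frac{k}{\log k}\log^2\frac1\epsilon$ when $\epsilon\to0$ and $\log\frac1\epsilon=o(\log k)$.
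\end{abstract}

\section{Introduction}

\subsection{Model}

How many species does a population contain, if most of them are absent from the sample? This question goes back at least to \cite{FCW43}. It has no answer without a lower bound on the frequencies, and we work in the model of \cite{RRSS09,WY}. Let $\calD_k$ be the set of distributions $P=(p_1,p_2,\dots)$ on $\mathbb N$ with every $p_i\in\{0\}\cup[\frac1k,1]$. From independent samples $X_1,\dots,X_n$ of an unknown $P\in\calD_k$, one wishes to estimate
\[
S=S(P)\triangleq\sum_i\ind{p_i>0}\in\{1,\dots,k\}.
\]
The \emph{minimax risk} and the \emph{sample complexity} are
\begin{align*}
R^*(k,n)&\triangleq\inf_{\hat S}\sup_{P\in\calD_k}\E\Big[\Big(\frac{\hat S-S}{k}\Big)^2\Big],\\
n^*(k,\epsilon)&\triangleq\min\big\{n\ge0:\ \exists\hat S \text{ with } \Prob[|\hat S-S|\ge\epsilon k]\le0.1\text{ for all }P\in\calD_k\big\},
\end{align*}
where $\hat S$ ranges over integer-valued functions of the $n$ samples. Markov's inequality links the two:
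\begin{equation}\label{eq:markov}
R^*(k,n)<0.1\,\epsilon^2\quad\Longrightarrow\quad n^*(k,\epsilon)\le n.
\end{equation}

\subsection{Main results}

We prove the two main theorems of Wu and Yang \cite{WY}, with an equality in place of each pair of asymptotic bounds.

\begin{theorem}\label{thm:main}
For all $k,n\ge2$,
\begin{equation}\label{eq:main}
R^*(k,n)=\exp\Big(-\Theta\Big(\sqrt{\tfrac{n\log k}{k}}\vee\tfrac nk\vee1\Big)\Big).
\end{equation}
If $k\to\infty$ and $\frac{k}{\log k}\ll n\ll k\log k$, then
\begin{equation}\label{eq:main-sharp}
R^*(k,n)=\exp\Big(-(4+o(1))\sqrt{\tfrac{n\log k}{k}}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sample}
Fix $c_0<\frac12$. For all sufficiently large $k$ and all $\frac1k\le\epsilon\le c_0$,
\begin{equation}\label{eq:sample}
n^*(k,\epsilon)\asymp\frac{k}{\log k}\log^2\frac1\epsilon,
\end{equation}
where the threshold on $k$ and the implied constants depend only on $c_0$. If $\epsilon\to0$ and $\log\frac1\epsilon=o(\log k)$, then
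\begin{equation}\label{eq:sample-sharp}
n^*(k,\epsilon)=\frac{1+o(1)}{4}\,\frac{k}{\log k}\log^2\frac1\epsilon.
\end{equation}
\end{theorem}

\begin{remark}[Relation to the statements in \cite{WY}]
There the constant $\frac14$ in \eqref{eq:sample-sharp} is placed between $\frac1{2e^2}$ and $\frac1{2.494}$. Two points in the arXiv statements need correction.

First, the constant in \eqref{eq:main-sharp} is printed as lying between $1.579$ and $\sqrt2e\approx3.84$. The proofs in \cite{WY} give these two numbers for $\sqrt{R^*}$, so both should be doubled for $R^*$. Equation \eqref{eq:main-sharp} implies the corrected bounds and the printed upper bound on $R^*$. It also shows that the printed lower bound on $R^*$ is false without the factor of two.

Second, some small values of $k$ must be left out of \eqref{eq:sample}: the guess $\hat S=2$ shows that $n^*(3,0.4)=0$. This is the only obstruction, since for bounded $k$ both sides of \eqref{eq:sample} are of order one whenever $n^*\neq0$.
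\end{remark}

Both halves of the proof come from measuring a Poisson weight at a complex mean. Write $\poi(x,j)=e^{-x}x^j/j!$ for $x\in\mathbb C$, so that
\begin{equation}\label{eq:poi}
|\poi(x,j)|=e^{|x|-\Re x}\,\poi(|x|,j).
\end{equation}
Since $|w^2|-\Re w^2=2(\Im w)^2$, the triangle inequality gives
\begin{equation}\label{eq:key}
2(\Im w)^2-2\rho\ \le\ |x|-\Re x\ \le\ 2(\Im w)^2\qquad\text{for } x=\rho+w^2,\ \rho\ge0,\ w\in\mathbb C.
\end{equation}
The left inequality will bound the variance of the estimator. The right one will show that the priors cannot be distinguished.

\subsection{Previous work}

A nearly linear lower bound was proved in \cite{RRSS09}, and the order $\frac k{\log k}$ for constant $\epsilon$ is due to Valiant and Valiant \cite{VV11}. The dependence on $\epsilon$ was settled in \cite{WY}. The lower bound there uses linear programming duality, the exact error of best polynomial approximation of $\frac1x$, and a bound on the total variation between Poisson mixtures obtained from Chebyshev interpolation and Laguerre polynomials. The upper bound uses the growth of a Chebyshev polynomial outside its interval, the Markov brothers' inequality, and a numerical optimization. We need none of these steps. We do keep the outline of \cite{WY}: Poisson sampling, a linear estimator, two priors with independent unit-mean weights, and the plug-in estimator and a two-point bound for large $n$.

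The polynomial proof has been streamlined since; see the monograph \cite{WY20}. Ferreira Pinto and Harms \cite{FH} give a self-contained account of the Chebyshev estimator, and Wang \cite{Wang} has a brief derivation of its bias and coefficient bounds, both with unoptimized constants. For lower bounds, Canonne, Diakonikolas, Kane and Liu \cite{CDKL} avoid duality by placing explicit moment-matching weights on the roots of a polynomial built from a Chebyshev polynomial, and Canonne \cite{Can} gives an exposition of moment matching via polynomials. Our residue measure is a transcendental relative of that construction. The gain is that the formula defining the priors also bounds their likelihood ratio, so no separate result is needed to pass from matching moments to indistinguishability.

Several other ingredients have precedents. Linear estimators are described by power series in \cite{OSW}. Polyanskiy and Wu \cite{PW} use complex analysis and the $\chi^2$-divergence for related problems about the unseen, and they too use a component common to both priors to control the denominator of $\chi^2$. The function $\cos(a\sqrt{x-t})$ is the classical limit of rescaled Chebyshev polynomials, familiar from antenna design \cite{vdM}, and summing residues against $1/\sin z$ is a standard device for entire functions \cite{Boas}. We have not found the present estimator, the present priors, or the constants in \eqref{eq:main-sharp} and \eqref{eq:sample-sharp} in the literature.

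\subsection{Organization}

Section~\ref{sec:lb} states the lower bound and describes the priors. Section~\ref{sec:ub} defines the estimator and states its risk. The proofs are in Sections~\ref{sec:pf-lb} and~\ref{sec:pf-ub}. Beyond elementary probability, they use only the residue theorem, Cauchy's estimate and Stirling's bound.

\subsection{Notations}

Logarithms are natural, and throughout
\[
L\triangleq\log k,\qquad t\triangleq n/k.
\]
We write $\delta_u$ for the unit mass at $u$, $\TV$ for total variation distance, and $\chi^2(Q\|Q')=\sum_j(Q(j)-Q'(j))^2/Q'(j)$. Recall that $2\TV\le\sqrt{\chi^2}$ and that $1+\chi^2$ is multiplicative over products. The first moment of a measure $\mu$ is $\int u\,\mu(du)$.

\section{Minimax lower bound}\label{sec:lb}

For $b>0$ put
\[
r\triangleq\sqrt{b^2+b},\qquad d(b)\triangleq\frac{r}{(1+b)^2\sinh r}.
\]
From $r\le b+\frac12$ and $\sinh r\le re^r$ we get
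\begin{equation}\label{eq:d}
d(b)\ge\frac{e^{-b-1/2}}{(1+b)^2}\ge e^{-3b-1/2};\qquad\text{also}\qquad\lim_{b\to0}d(b)=1.
\end{equation}
The following lemma supplies the priors. The variable $U$ should be thought of as $k$ times the mass of a symbol.

\begin{lemma}\label{lmm:priors}
Let $L\ge8$, $0<b\le L/3$ and $\tau=\frac{b^2}{4L}$. There are random variables $U,U'\in\{0\}\cup[1,\infty)$ of mean one such that:
\begin{enumerate}
\item[(i)] $\Prob[U=0]-\Prob[U'=0]=d(b)$;
\item[(ii)] the distributions $Q(j)=\E\,\poi(\tau U,j)$ and $Q'(j)=\E\,\poi(\tau U',j)$ satisfy
\[
|Q(j)-Q'(j)|\le k^{-1/2}\,Q'(j)\qquad\text{for all }j\ge0;
\]
\item[(iii)] for each fixed $b_0>0$, both $\E[U\ind{U>\sqrt k}]$ and $\E[U'\ind{U'>\sqrt k}]$ tend to zero as $k\to\infty$, uniformly in $b\in[b_0,L/3]$.
\end{enumerate}
\end{lemma}

The difference of the two laws will be a multiple of the measure that puts the residue of
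\begin{equation}\label{eq:G}
G(z)\triangleq\frac{1}{\psi(z)\,(z^2+b)\sin z},\qquad\text{where}\quad\psi(z)\triangleq\frac{z^2+r^2}{b^2}=1+\frac{z^2+b}{b^2},
\end{equation}
at the point $\psi(z)$, for each pole $z$. The three factors in the denominator produce an atom at $0$, an atom at $1$, and alternating atoms in $(1,\infty)$. Then $Q(j)-Q'(j)$ is an integral along the lines $\Im z=\pm L$. On these lines the Poisson weight is inflated by at most $\sqrt k$, while $1/\sin z$ is of order $1/k$. This gives (ii).

Le Cam's method turns the lemma into a single bound that covers every accuracy, from $\epsilon$ polynomially small in $k$ to $\epsilon$ near $\frac12$.

\begin{prop}\label{prop:lb}
Fix $\eta\in(0,1)$ and $b_0>0$. For all $k\ge k_0(\eta,b_0)$ and all $b\in[b_0,L/3]$,
\[
n^*\Big(k,\frac{1-\eta}{2}\,d(b)\Big)>(1-\eta)\frac{kb^2}{4L}.
\]
\end{prop}

\section{Optimal estimator via a cosine}\label{sec:ub}

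For very small or very large samples, trivial estimators suffice.

\begin{prop}\label{prop:plug}
For all $k,n\ge1$, we have $R^*(k,n)\le\frac14\wedge e^{-t}$.
\end{prop}

Now let $t\le L/5$, and suppose for the moment that the sample size is $\Poi(n)$. The counts $N_i$ of the symbols are then independent $\Poi(np_i)$ variables, and each mean $np_i$ is either $0$ or at least $t$. So we want a function that is large at $0$ and bounded on $[t,\infty)$. Take
\[
F(x)\triangleq\cos\big(a\sqrt{x-t}\big),\qquad a\triangleq2\sqrt{L-5t}.
\]
This function is entire, because the cosine is even. Define real numbers $g_j$ by
\begin{equation}\label{eq:g}
e^xF(x)=\sum_{j\ge0}g_j\frac{x^j}{j!}.
\end{equation}
Then $g_0=\cosh(a\sqrt t)$, and \eqref{eq:g} says that $\E g_N=F(x)$ when $N\sim\Poi(x)$. The estimator is
\begin{equation}\label{eq:est}
\hat S\triangleq\sum_i\Big(1-\frac{g_{N_i}}{g_0}\Big).
\end{equation}
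Unseen symbols contribute zero to this sum, and each symbol in the support contributes a bias of at most $1/g_0$. The variance is controlled by the following estimate.

\begin{lemma}\label{lmm:coef}
For all $j\ge0$, we have $g_j^2\le e^2(j+1)\,k\,e^{-t}$.
\end{lemma}

\begin{prop}\label{prop:ub}
There is an absolute constant $C$ such that, whenever $n\ge1$ and $t\le L/5$,
\[
R^*(k,n)\le C\exp\big(-4\sqrt{t(L-5t)}\big).
\]
\end{prop}

\section{Proof of lower bounds}\label{sec:pf-lb}

\subsection{Proof of Proposition~\ref{prop:lb}}

Write $d=d(b)$ and $\ell=\lceil(1-\frac\eta2)k\rceil$, and take $\tau,U,U'$ from Lemma~\ref{lmm:priors}. All $o(1)$ terms are uniform in $b$. Draw independent copies $U_1,\dots,U_\ell$ of $U$ under one hypothesis, and of $U'$ under the other. Given these, observe independent counts $N_i\sim\Poi(\tau U_i)$. The count vector has law $Q^{\otimes\ell}$ or $Q'^{\otimes\ell}$. By (ii), $\chi^2(Q\|Q')\le\frac1k$, so
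\[
\TV(Q^{\otimes\ell},Q'^{\otimes\ell})\le\tfrac12\sqrt{(1+1/k)^\ell-1}\le\tfrac12\sqrt{e-1}<0.7.
\]
Hence the two error probabilities of any test add up to more than $0.3$.

Suppose that some estimator $\hat S$ attains accuracy $\epsilon=\frac{1-\eta}2d$ with $n\le(1-\eta)\tau k$ samples. We use it to build a better test. Let
\[
W=\sum_iU_i,\qquad M=\sum_iN_i,\qquad S=\sum_i\ind{U_i>0}.
\]
We claim that under either hypothesis, with probability $1-o(1)$,
\begin{equation}\label{eq:good}
0<W\le k,\qquad M\ge n,\qquad|S-\E S|\le\eta kd/4.
\end{equation}
Indeed, $U_i\ind{U_i\le\sqrt k}$ has variance at most $\sqrt k$, so (iii) gives
\[
\E|W-\ell|\le k^{3/4}+2k\,\E[U_1\ind{U_1>\sqrt k}]=o(k).
\]
Thus $W/k\to1-\frac\eta2$ in probability. Given $W$, the variable $M$ is $\Poi(\tau W)$, and $\tau k\to\infty$, so $M/(\tau k)\to1-\frac\eta2$ as well. Finally, $S$ has variance at most $k$, while $kd\ge k^{2/3-o(1)}$ by \eqref{eq:d}. This proves the claim.

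List $N_i$ copies of each symbol $i$ in uniformly random order, and apply $\hat S$ to the first $n$ entries (output anything if $M<n$). Given the $U_i$ and $M$, the entries are independent samples from $P=(U_i/W)_i$, whose support size is $S$. When $0<W\le k$, we have $P\in\calD_k$. By \eqref{eq:good}, under either hypothesis and with probability at least $0.9-o(1)$,
\[
|\hat S-\E S|<\frac{(1-\eta)kd}{2}+\frac{\eta kd}{4}\le\frac{\ell d}{2}.
\]
By (i), the two values of $\E S$ differ by $\ell d$. Choosing the value nearer to $\hat S$ is therefore a test whose error probabilities add up to at most $0.2+o(1)$. For large $k$ this is a contradiction. \qed

\subsection{Lower bound parts of Theorems~\ref{thm:main} and~\ref{thm:sample}}

\begin{proof}[Proof of lower bound of Theorem~\ref{thm:sample}]
Let $\lambda=\log\frac1\epsilon\le L$, and note that $n^*$ is nonincreasing in $\epsilon$.

If $\epsilon\le7^{-4}$, apply Proposition~\ref{prop:lb} with $\eta=\frac12$, $b_0=1$ and $b=\lambda/4$. By \eqref{eq:d}, $d(b)/4\ge\epsilon^{3/4}/7\ge\epsilon$, so $n^*(k,\epsilon)\ge k\lambda^2/(128L)$. If $7^{-4}<\epsilon\le c_0$, use \eqref{eq:d} to choose constants $\eta$ and $b$ with $\frac{1-\eta}2d(b)\ge c_0$. Then $n^*(k,\epsilon)\gtrsim k/L\asymp k\lambda^2/L$.

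For \eqref{eq:sample-sharp}, fix $\eta$ and take $b=(1-\eta)\lambda$. Since $1\ll\lambda\ll L$, eventually $b\in[1,L/3]$ and $\frac{1-\eta}2d(b)\ge e^{-(1+o(1))b}\ge\epsilon$. Hence $n^*(k,\epsilon)\ge(1-\eta)^3k\lambda^2/(4L)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of lower bound of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:lb} with $b_0=1$ and $b=1\vee2\sqrt{tL/(1-\eta)}$. If $k\ge k_0(\eta,1)$ and $b\le L/3$, then \eqref{eq:markov} and \eqref{eq:d} give
\[
R^*(k,n)\ge0.1\Big(\frac{1-\eta}{2}\,d(b)\Big)^2\ge\frac{(1-\eta)^2}{40e}\,\frac{e^{-2b}}{(1+b)^4}.
\]
Letting $k\to\infty$ and then $\eta\to0$ proves the lower bound in \eqref{eq:main-sharp}. Taking $\eta=\frac12$ proves the lower bound in \eqref{eq:main}, unless $k$ is bounded or $t>L/72$.

In these remaining cases $L\lesssim t\vee1$. Compare $\delta_1$ with $(1-\frac1k)\delta_1+\frac1k\delta_2$. Under both, the sample $(1,\dots,1)$ has probability at least $(1-\frac1k)^n\ge4^{-t}$. On this sample any estimator is off by at least one for one of the two distributions. So $R^*(k,n)\ge k^{-2}4^{-t}\ge e^{-O(t\vee1)}$.
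\end{proof}

\subsection{Proof of Lemma~\ref{lmm:priors}}

\paragraph{The residues.}
The function $G$ in \eqref{eq:G} is odd. Its poles are simple and lie at $\pm ir$, where $\psi=0$, at $\pm i\sqrt b$, where $\psi=1$, and at $\pi m$ for $m\in\mathbb Z$, where $\psi>1$. Placing the residue at each pole $z$ at the point $\psi(z)$ gives the signed measure
\[
\sigma\triangleq\frac{\delta_0}{r\sinh r}-\frac{\delta_1}{\sqrt b\sinh\sqrt b}+\sum_{m\in\mathbb Z}\frac{(-1)^m\,\delta_{\psi(\pi m)}}{\psi(\pi m)\,(\pi^2m^2+b)}.
\]
Let $y\ge L$ and $z=s+iy$ with $s\in\mathbb R$. Since $\sqrt b<r\le b+\frac12\le y/2$, we have
\begin{equation}\label{eq:line}
|\sin z|\ge\sinh y,\qquad|\psi(z)|\ge\frac{(y-r)^2}{b^2}\ge1,\qquad\int_{\mathbb R}\frac{ds}{|z^2+b|}\le\int_{\mathbb R}\frac{ds}{s^2+y^2/4}=\frac{2\pi}{y}.
\end{equation}
Let $\varphi$ be entire, with $\varphi(\psi(z))=O(1+|z|^2)$ in the strip $|\Im z|\le y$. Integrate $\varphi(\psi(z))G(z)$ around the rectangle with corners $\pm\pi(J+\frac12)\pm iy$, and let the integer $J$ tend to infinity. On the vertical sides $|\sin z|\ge1$, so they contribute $O(J^{-2})$. The two horizontal sides contribute equally, as the integrand is odd. The residue theorem therefore gives
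\begin{equation}\label{eq:contour}
\Big|\int\varphi\,d\sigma\Big|\le\frac{1}{\pi\sinh y}\int_{\mathbb R}\frac{|\varphi(\psi(z))|}{|\psi(z)|\,|z^2+b|}\,ds,\qquad z=s+iy.
\end{equation}

First take $\varphi(u)=1$ and $\varphi(u)=u$, and let $y\to\infty$. By \eqref{eq:line}, $\sigma$ has total mass zero and first moment zero.

Next take $y=L$. Let $\nu$ be the image of the measure $\frac{ds}{|\psi(z)||z^2+b|}$ under $s\mapsto|\psi(z)|$. By \eqref{eq:line}, $\nu$ lives on $[1,\infty)$ and has first moment at most $2\pi/L$. Since $\tau\psi(z)=\frac{r^2}{4L}+\big(\frac{z}{2\sqrt L}\big)^2$, formulas \eqref{eq:poi} and \eqref{eq:key} give
\[
|\poi(\tau\psi(z),j)|\le\sqrt k\;\poi(\tau|\psi(z)|,j)\qquad\text{for }|\Im z|\le L.
\]
So \eqref{eq:contour} applies to $\varphi(u)=\poi(\tau u,j)$. As $\pi\sinh L\ge k$, it yields
\begin{equation}\label{eq:dom}
\Big|\int\poi(\tau u,j)\,\sigma(du)\Big|\le k^{-1/2}\int\poi(\tau u,j)\,\nu(du)\qquad\text{for all }j\ge0.
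\end{equation}

\paragraph{The priors.}
Let $\sigma_+$ and $\sigma_-$ be the positive and negative parts of the restriction of $\sigma$ to $[1,\infty)$. They have the same first moment, namely
\[
\sum_{m\text{ even}}\frac1{\pi^2m^2+b}\le\frac1b+\frac1{12}.
\]
Put $Z=1+\frac1b$. Since $2\pi/L<\frac{11}{12}$, there is a $\kappa\ge0$ for which both measures
\[
\mu_\pm\triangleq(\sigma_\pm+\nu+\kappa\delta_1)/Z
\]
have first moment one. They live on $[1,\infty)$, so each has mass at most one. Complete $\mu_+$ and $\mu_-$ to probability measures by atoms at $0$, and let these be the laws of $U$ and $U'$.

The difference of the two laws agrees with $\sigma/Z$ away from $0$. Both this difference and $\sigma/Z$ have total mass zero, so they are equal. Now (i) holds because $1/(Zr\sinh r)=d(b)$, and (ii) follows from \eqref{eq:dom} because the law of $U'$ dominates $\nu/Z$. Finally, as $Z\ge1$, each expectation in (iii) is at most
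\[
\frac{2\pi}{L}+\sum_{m:\ \psi(\pi m)>\sqrt k}\frac1{\pi^2m^2+b_0}.
\]
This tends to zero uniformly in $b\ge b_0$, since $\psi(\pi m)\le1+1/b_0+\pi^2m^2/b_0^2$. \qed

\section{Proof of upper bounds}\label{sec:pf-ub}

\subsection{Proof of Propositions~\ref{prop:plug} and~\ref{prop:ub}}

\begin{proof}[Proof of Proposition~\ref{prop:plug}]
The constant $\lceil k/2\rceil$ has risk at most $\frac14$. The number $S_{\rm seen}$ of distinct observed symbols satisfies $\E(S-S_{\rm seen})^2\le k\,\E(S-S_{\rm seen})\le k^2(1-\frac1k)^n\le k^2e^{-t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Under Poisson sampling, $g_0(S-\hat S)=\sum_{i:p_i>0}g_{N_i}$ is a sum of at most $k$ independent terms. Each has mean $F(np_i)\in[-1,1]$. By Lemma~\ref{lmm:coef}, their variances add up to at most
\[
e^2ke^{-t}\sum_{i:p_i>0}(np_i+1)\le e^2k^2(1+t)e^{-t}\le e^2k^2.
\]
Therefore
\begin{equation}\label{eq:poisson-risk}
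\E(\hat S-S)^2\le\frac{(1+e^2)k^2}{\cosh^2(a\sqrt t)}\le4(1+e^2)\,k^2\exp\big(-4\sqrt{t(L-5t)}\big).
\end{equation}

To return to $n$ samples, let $\hat S_m$ be \eqref{eq:est} computed from the first $m$ samples, and let $M\sim\Poi(n)$ be independent of the data. Then \eqref{eq:poisson-risk} bounds $\E(\hat S_M-S)^2$. The estimator $\tilde S=\sum_{m=0}^n\Prob[M=m\mid M\le n]\,\hat S_m$ uses only $n$ samples, and Jensen's inequality gives
\[
\E(\tilde S-S)^2\le\frac{\E(\hat S_M-S)^2}{\Prob[M\le n]}.
\]
The denominator is positive and tends to $\frac12$ as $n\to\infty$, so it is bounded away from zero. Since $S$ is an integer, rounding $\tilde S$ to the nearest integer at most doubles the error.
\end{proof}

\subsection{Upper bound parts of Theorems~\ref{thm:main} and~\ref{thm:sample}}

\begin{proof}[Proof of upper bound of Theorem~\ref{thm:main}]
For $t=o(L)$, Proposition~\ref{prop:ub} gives
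\begin{equation}\label{eq:ub-sharp}
R^*(k,n)\le C\exp\big(-(4-o(1))\sqrt{tL}\big),
\end{equation}
which proves the upper bound in \eqref{eq:main-sharp}. For \eqref{eq:main}, Proposition~\ref{prop:plug} gives $\log(1/R^*)\ge t\vee1$. This suffices if $\sqrt{tL}$ is bounded or if $t\ge L/10$. Otherwise Proposition~\ref{prop:ub} gives $\log(1/R^*)\ge\sqrt{8tL}-\log C\gtrsim\sqrt{tL}$.
\end{proof}

\begin{proof}[Proof of upper bound of Theorem~\ref{thm:sample}]
Let $\lambda=\log\frac1\epsilon\ge\log2$ and $n=\lceil Ak\lambda^2/L\rceil$. By \eqref{eq:main}, $R^*(k,n)\le\epsilon^{c\sqrt A}$ for an absolute constant $c>0$. This is less than $0.1\epsilon^2$ when $A$ is a large constant. If $1\ll\lambda\ll L$, then \eqref{eq:ub-sharp} gives $R^*(k,n)\le\epsilon^{4\sqrt A-o(1)}$, which is eventually less than $0.1\epsilon^2$ for any fixed $A>\frac14$. In both cases \eqref{eq:markov} finishes the proof.
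\end{proof}

\subsection{Proof of Lemma~\ref{lmm:coef}}

Write $x\in\mathbb C$ as $x=t+w^2$, and put $v=|\Im w|$. Then $|F(x)|=|\cos aw|\le e^{av}$, and $\Re x\le|x|+2t-2v^2$ by \eqref{eq:key}. Since $av-2v^2\le a^2/8$,
\[
|e^xF(x)|\le e^{|x|+2t+a^2/8}=e^{|x|}\sqrt{ke^{-t}}.
\]
Taking $x=0$ settles $j=0$. For $j\ge1$, Cauchy's estimate on the circle $|x|=j$ and Stirling's bound $j!\le e\sqrt j\,(j/e)^j$ give
\[
|g_j|\le\frac{j!}{j^j}\,e^j\sqrt{ke^{-t}}\le e\sqrt j\,\sqrt{ke^{-t}}. \tag*{$\square$}
\]

\begin{thebibliography}{CDKL22}

\bibitem[Boa54]{Boas}
R.~P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem[Can26]{Can}
C.~L. Canonne. A short note on (distribution) testing lower bounds via polynomials. ECCC Report TR26-009, 2026.

\bibitem[CDKL22]{CDKL}
C.~L. Canonne, I.~Diakonikolas, D.~M. Kane, and S.~Liu. Near-optimal bounds for testing histogram distributions. arXiv:2207.06596, 2022.

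\bibitem[FCW43]{FCW43}
R.~A. Fisher, A.~S. Corbet, and C.~B. Williams. The relation between the number of species and the number of individuals in a random sample of an animal population. \emph{Journal of Animal Ecology}, 12:42--58, 1943.

\bibitem[FH26]{FH}
R.~Ferreira Pinto Jr. and N.~Harms. Testing support size more efficiently than learning histograms. \emph{TheoretiCS}, Article 10, 2026. arXiv:2410.18915.

\bibitem[OSW16]{OSW}
A.~Orlitsky, A.~T. Suresh, and Y.~Wu. Optimal prediction of the number of unseen species. \emph{Proceedings of the National Academy of Sciences}, 113:13283--13288, 2016. See also arXiv:1511.07428.

\bibitem[PW19]{PW}
Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem[RRSS09]{RRSS09}
S.~Raskhodnikova, D.~Ron, A.~Shpilka, and A.~Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM Journal on Computing}, 39:813--842, 2009.

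\bibitem[vdM54]{vdM}
G.~J. van der Maas. A simplified calculation for Dolph--Tchebycheff arrays. \emph{Journal of Applied Physics}, 25:121--124, 1954.

\bibitem[VV11]{VV11}
G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{STOC}, 2011.

\bibitem[Wan26]{Wang}
Q.~Wang. Optimal support size testing. arXiv:2610.18723, 2026.

\bibitem[WY15]{WY}
Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. arXiv:1504.01227, 2015. Journal version: \emph{Annals of Statistics}, 47:857--883, 2019.

\bibitem[WY20]{WY20}
Y.~Wu and P.~Yang. Polynomial methods in statistical inference: theory and practice. \emph{Foundations and Trends in Communications and Information Theory}, 17:402--586, 2020.

\end{thebibliography}

\end{document}
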